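\documentclass[a4paper,11pt]{article}
\title{Infinite equilateral sets\\ without fixed point theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{claim}{\underline{Claim}}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Mercourakis and Vassiliadis that a Banach space with a subspace isomorphic to $c_0$ has an infinite equilateral set. It uses only the convexity of the norm and the fact that a continuous function on a compact subset of $\mathbb{R}^n$ attains its minimum. We also give a short proof of their almost isometric renorming theorem.
\end{abstract}

\section*{Introduction}

Let $\lambda>0$. A subset of a normed space is called $\lambda$-equilateral, or just equilateral, if any two distinct points of it are at distance $\lambda$.

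The purpose of this note is to prove from first principles the main result of Mercourakis and Vassiliadis (\cite{MV}, Th.2), namely that a copy of $c_0$ forces an infinite equilateral set (Th.1 below). The two proofs known to us, in \cite{MV} and \cite{MV2}, invoke James's non-distortion theorem and then Schauder's fixed point theorem on an infinite dimensional cube, so they rest on Brouwer's theorem. We use a greedy rule instead. Among the points of a finite dimensional cube which are at distance at least $3$ from all the points already chosen, take one for which the largest of these distances is as small as possible. Convexity then forces all of them to equal $3$. The part of James's argument that we need takes a few lines and is included.

Independently of this, we reprove the renorming theorem of the same paper (\cite{MV}, Th.1) by an explicit formula (Th.2 below).

All spaces are real; a complex space may be regarded as a real one.

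\section*{Equilateral sets by minimization and by renorming}

Brass \cite{Bra} and Dekster \cite{Dek} found equilateral sets of every finite size in every infinite dimensional Banach space, while Terenzi \cite{Ter} renormed $\ell_1$ so that it has no infinite one. Freeman, Odell, Sari and Schlumprecht \cite{FOSS} obtained infinite equilateral sets in infinite dimensional uniformly smooth spaces, by means of an inverse mapping theorem.

As in \cite{Bra} and \cite{FOSS}, we add one point at a time. The triangular form of our points is adapted from Swanepoel and Villa (\cite{SV}, Th.B), whom \cite{MV} also follows. The selection of the blocks $u_n$ and the device behind estimate (b) are due to James \cite{J}. Our contribution is the minimization, together with estimate (c), which makes it work.

\begin{theo}
If a Banach space $X$ has a subspace isomorphic to $c_0$, then $X$ contains an infinite equilateral set.
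\end{theo}

\begin{proof}
We first isolate what is needed from $c_0$.

\begin{claim}
Let $(u_n)$ be a sequence in $X$ and let $W$ be the set of finite sums $\sum c_ku_k$ with all $|c_k|\le 1$. Suppose that $\|u_n\|>\frac56$ for all $n$ and $\|w\|<1$ for all $w\in W$. Then $X$ contains an infinite $3$-equilateral set.
\end{claim}

\underline{Proof of the Claim:} We choose points $x_1=-2u_1,x_2,x_3,\dots$ in turn, each of the form
\[x_m=\sum_{k<m}a_ku_k-2u_m,\qquad a\in[1,2]^{m-1},\]
where $a$ depends on $m$. Suppose that $x_1,\dots,x_{m-1}$ have been chosen. For $n<m$ define a continuous convex function on $\mathbb{R}^{m-1}$ by
\[d_n(a)=\Big\|\sum_{k<m}a_ku_k-2u_m-x_n\Big\|.\]
We must find $a\in[1,2]^{m-1}$ with $d_n(a)=3$ for all $n<m$.

For $a$ in this cube, the vector inside the norm has coefficient $a_n+2\in[3,4]$ at $u_n$, and its other coefficients lie in $[-2,2]$. Hence:
\begin{itemize}
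\item[(a)] If $a_n=1$, then $d_n(a)<3$, since the vector lies in $3W$.
\item[(b)] If $a_n=2$, then $d_n(a)>5-2=3$, since the vector lies in $6u_n+2W$.
\item[(c)] If $s\in\{-1,1\}^{m-1}$ and $s_n=-1$, then $d_n(a+s)<3$, since adding $\sum_{k<m}s_ku_k$ moves the vector into $3W$.
\end{itemize}
The set
\[K=\{a\in[1,2]^{m-1}: d_n(a)\ge3\text{ for all }n<m\}\]
is compact, and it contains $(2,\dots,2)$ by (b). Let $a$ minimize $D=\max_{n<m}d_n$ on $K$. It suffices to show that $D(a)=3$.

Suppose that $D(a)>3$. Put $s_n=1$ if $d_n(a)=3$ and $s_n=-1$ if $d_n(a)>3$, and let $0<t<1$.
\begin{itemize}
\item If $d_n(a)=3$, then $a_n<2$ by (b), and $d_n(a-s)<d_n(a)$ by (c) applied to $-s$. By convexity, $d_n(a+ts)>d_n(a)$.
\item If $d_n(a)>3$, then $a_n>1$ by (a), and $d_n(a+s)<d_n(a)$ by (c). By convexity, $d_n(a+ts)<d_n(a)$.
\end{itemize}
So for small $t$ the point $a+ts$ stays in the cube and, by continuity, $3<d_n(a+ts)<D(a)$ for all $n<m$. This contradicts the choice of $a$ and proves the Claim.

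\medskip
It remains to find $(u_n)$. Let $(e_k)\subseteq X$ be equivalent to the unit vector basis of $c_0$ and put
\[\rho_N=\sup\Big\{\Big\|\sum_{k=N}^{M}c_ke_k\Big\|: M\ge N,\ |c_k|\le1\Big\}.\]
These numbers are finite, nonincreasing and at least $\inf_k\|e_k\|>0$. After multiplying all the $e_k$ by one constant and discarding finitely many of them, we therefore have $\frac56<\rho_N<1$ for every $N$. As $\rho_N>\frac56$ for every $N$, there are disjointly supported finite sums $u_1,u_2,\dots$ of the $e_k$, with coefficients in $[-1,1]$ and $\|u_n\|>\frac56$. Every $w\in W$ is again a finite sum of the $e_k$ with coefficients in $[-1,1]$, so $\|w\|\le\rho_1<1$ and the Claim applies.
\end{proof}

\underline{Note:} The fixed point step of \cite{MV} handles norms within Banach--Mazur distance $\frac32$ of $c_0$. Our step allows somewhat less distortion: (a)--(c) hold for the unit vectors whenever $\frac34\|x\|_\infty<\|x\|<\|x\|_\infty$ for $x\ne0$. This has no effect on the theorem, since the passage to blocks works for every equivalent norm.

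\medskip
The proof of the next result in \cite{MV} treats spaces containing $\ell_1$ separately, and otherwise uses a weakly null sequence, its spreading model and Schreier unconditionality. We need only two textbook facts. The first is Ramsey's theorem: for every finite colouring of the pairs of positive integers there is an infinite set whose pairs all have the same colour. The second is that every infinite dimensional Banach space $X$ has unit vectors $x_n$ and functionals $x_n^*\in X^*$ with $x_n^*(x_m)=\delta_{nm}$ and $M=\sup_n\|x_n^*\|<\infty$. (Take a normalized basic sequence, \cite{LT}, Th.~1.a.5, and extend its coordinate functionals by the Hahn--Banach theorem.) An additive perturbation of the norm by pairs of coordinate functionals has also been used by Lupini, for a different purpose, as reported in \cite{Po}.

\begin{theo}
For every infinite dimensional Banach space $X$ and every $\varepsilon>0$ there is a norm $|||\cdot|||$ on $X$ which has an infinite equilateral set and satisfies $\|x\|\le|||x|||\le(1+\varepsilon)\|x\|$ for all $x\in X$.
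\end{theo}

\begin{proof}
Take $x_n$, $x_n^*$ and $M$ as above and let $\delta=\varepsilon/(2M)$. The distances $\|x_n-x_m\|$, $n<m$, lie in $[0,2]$. By Ramsey's theorem we may pass to a subsequence for which they all lie in one interval $[r,r+\delta]$. Put $\lambda=r+2\delta$ and $\eta_{nm}=\lambda-\|x_n-x_m\|\in[\delta,2\delta]$, and define
\[|||x|||=\|x\|+\tfrac12\sup_{n<m}\eta_{nm}\,|x_n^*(x)-x_m^*(x)|.\]
The added term is a seminorm bounded by $2\delta M\|x\|=\varepsilon\|x\|$. Let $x=x_i-x_j$ with $i<j$. The pair $(n,m)=(i,j)$ contributes $2\eta_{ij}\ge2\delta$ to the supremum, and any other pair contributes at most $\eta_{nm}\le2\delta$. Thus $|||x_i-x_j|||=\|x_i-x_j\|+\eta_{ij}=\lambda$.
\end{proof}

\end{document}
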